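# Measure and Category for Monotone Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that the meager sets form a prime ideal in the lattice of downward-closed subsets of $[\omega]^\omega$ and that, under the continuum hypothesis, the null sets do not. We refute the measure analog in ZFC, answering his question. More generally, we determine exactly how large, as gauged by biased product measures, the countable intersections of up to continuum many downward-closed sets can be. We also compute, under the continuum hypothesis, the one cardinal characteristic that Blass left undetermined.

## 1. Introduction

Subsets of $\omega$ will be regarded as points of $2^\omega$, and $x\le y$ will mean that $x-y$ is finite. A subset of $[\omega]^\omega$ is *monotone* if it is downward closed in $([\omega]^\omega,\le)$. The monotone sets form a lattice $\mathcal M$. We put $d_n(x)=|x\cap n|/n$; the *lower* and *upper densities* of $x$ are $\liminf d_n(x)$ and $\limsup d_n(x)$. For the cardinals $\mathfrak b$, $\mathfrak d$, $\mathfrak g$ and $\mathfrak c=2^{\aleph_0}$, see [2].

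For $0<p\le1$, let $\mu_p$ be the product measure under which each number belongs to $x$ with probability $p$. A set is *$p$-null* or *$p$-thick* if its outer $\mu_p$-measure is $0$ or $1$, respectively. When no $p$ is mentioned, $p=1/2$ is meant. The *threshold* of $X\in\mathcal M$ is
$$\theta(X)=\sup\{p\mid X\text{ is not $p$-null}\},\qquad\text{where }\sup\emptyset=0.$$

Blass [1] showed that the meager sets form a prime ideal in $\mathcal M$, and he computed seven of the eight cardinal characteristics of this ideal and its complementary filter. He also produced two non-null monotone sets with null intersection, assuming the continuum hypothesis (CH) or, more generally, that the covering number and cofinality of the null ideal are equal. He left open whether the null ideal of $\mathcal M$ can consistently be prime, and what the cofinality of the non-meager filter is. We know of no earlier answer to either question.

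In Section 2, we construct in ZFC continuum many thick sets whose members are independent for a finitely additive extension of density.

In Section 3, we deduce our main result, Theorem 2. The thresholds of the countable intersections of $\mathfrak c$ monotone sets satisfy one product inequality and are otherwise arbitrary. In particular, there are $\mathfrak c$ monotone sets of outer measure 1, any $k$ of which intersect in a set of threshold $2^{-k}$, the least possible value.

In Section 4, we give new bounds for the cofinality of the non-meager filter. They yield its exact value when $\mathfrak d=\aleph_1$ and $\mathfrak c<\aleph_\omega$, though not a formula valid in every model.

In Section 5, we show that two natural strengthenings of Theorem 2 are unprovable.

## 2. Independent Sets

There are $\mathfrak c$ subsets of $\omega$, with any prescribed densities in $(0,1)$, that are independent with respect to density [8, Proposition 2.1]. We need to replace each of these subsets by a thick set of alternatives, any of which can be used. For two thick sets, Blass does this by a transfinite recursion, which under CH finds a non-null rectangle inside any conull subset of the plane. That general principle is unavailable in ZFC: in the Cohen model, some null set meets every non-null rectangle [10]. We use the structure of measure algebras instead.

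Three standard facts about sets of outer measure 1 will be needed.

- **(F1)** A product of countably many thick sets is thick for the product probability measure [7, 254L].
- **(F2)** Thickness is preserved by removing a null set, and by taking the image under a Borel map that carries one measure to the other.
- **(F3)** A subset of $2^\omega$ closed under finite changes is $p$-null or $p$-thick. This is the zero-one law, applied to a Borel hull closed under finite changes.

**Theorem 1.** *There are a finitely additive probability measure $\nu$ on $\mathcal P(\omega)$, lying between lower and upper density, and $p$-thick sets $A(t,p)\subseteq2^\omega$, for $t\in2^\omega$ and $0<p\le1$, such that*
$$\nu(y_1\cap\dots\cap y_k)=p_1\cdots p_k$$
*whenever $k\geq1$, the points $t_1,\dots,t_k$ are distinct, and $y_i\in A(t_i,p_i)$ for each $i$.*

*Proof.* We first obtain approximate independence for finitely many sets. Let $\mathcal V$ be the countable family of finite unions of rational open intervals in $\mathbb R$, including $\emptyset$. The following lemma is a form of the $\Delta$-system argument.

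**Lemma 1.** *Fix $p$, and let $S$ be any function from $2^\omega$ to the finite subsets of $\mathbb R$. There is a finite $R\subseteq\mathbb R$ with the following property. For each finite $T\subseteq\mathbb R$ there is a finite $Z\subseteq\mathbb R-T$ such that*
$$C_V=\{x\mid S(x)\subseteq R\cup V\}$$
*is not $p$-null for any $V\in\mathcal V$ that includes $Z$.*

*Proof.* Let $k$ be least such that, for some finite $R$, the set $C=\{x\mid |S(x)-R|\le k\}$ is not $p$-null. Such a $k$ exists by countable subadditivity. Fix a corresponding $R$.

For each real $r$, the set $N_r=\{x\in C\mid r\in S(x)-R\}$ is $p$-null. Indeed, it is empty if $k=0$. If $k>0$, its members satisfy $|S(x)-(R\cup\{r\})|\le k-1$, and the minimality of $k$ applies.

Given $T$, choose $x_0\in C$ outside the sets $N_r$ for $r\in T$ and outside all those $C_V$, $V\in\mathcal V$, that are $p$-null. Only countably many null sets have been excluded, so this is possible. Then $Z=S(x_0)-R$ is disjoint from $T$. If $Z\subseteq V\in\mathcal V$, then $x_0\in C_V$, so $C_V$ is not $p$-null. ∎

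**Lemma 2.** *Let $\sigma(x)=\lim_{\mathcal U}d_n(x)$, where $\mathcal U$ is a non-principal ultrafilter. Given $p_1,\dots,p_m\in(0,1]$ and $\varepsilon>0$, there are $p_j$-thick sets $B_j$ such that*
$$\Bigl|\sigma\Bigl(\bigcap_{j\in J}x_j\Bigr)-\prod_{j\in J}p_j\Bigr|\le\varepsilon$$
*whenever $\emptyset\ne J\subseteq\{1,\dots,m\}$ and $x_j\in B_j$ for $j\in J$.*

*Proof.* Factor $\mathcal P(\omega)$ by the sets of $\sigma$-measure zero, and complete it in the metric $\sigma(x\triangle y)$. The result is a probability algebra of size at most $\mathfrak c$. By Maharam's theorem, every such algebra has a measure-preserving embedding in the measure algebra of $\{0,1\}^{\mathbb R}$ with its usual product measure [7, 332N].

Thus we can attach to each $x\subseteq\omega$ an indicator function $\hat x\in L^2(\{0,1\}^{\mathbb R})$ so that
$$\widehat{x\cap y}=\hat x\,\hat y,\qquad \int\hat x=\sigma(x).$$
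Finite changes in $x$ do not affect $\hat x$. For $K\subseteq\mathbb R$, let $E_K$ be conditional expectation given the coordinates in $K$.

We claim that, for each $p$ and each finite $R\subseteq\mathbb R$,
$$E_R\hat x\text{ is the constant $p$, for $\mu_p$-almost all }x.\tag{1}$$
For a fixed $b\subseteq\omega$, the strong law of large numbers gives $\sigma(x\cap b)=p\,\sigma(b)$ for $\mu_p$-almost all $x$. This equation says that $\hat x-p$ is orthogonal to $\hat b$. Let $H$ be the closed linear span of all the $\hat b$. It contains $\hat\omega=1$ and hence every $\hat x-p$. For any fixed $g\in L^2$, the projection of $g$ on $H$ lies in the closed span of countably many $\hat b$. Therefore $\hat x-p$ is orthogonal to $g$ for almost all $x$. Applying this to the indicators of the $2^{|R|}$ atoms determined by the coordinates in $R$, we obtain (1).

For each $x$, choose a finite $S(x)\subseteq\mathbb R$ with $\|\hat x-E_{S(x)}\hat x\|_2\le\varepsilon/m$. The same estimate holds with any superset of $S(x)$, because $E_K$ is the orthogonal projection on a subspace that increases with $K$.

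Lemma 1, applied to $S$ and $p_j$, supplies a finite set $R_j$. Use that lemma to choose $Z_1,\dots,Z_m$ in turn, taking $T=Z_1\cup\dots\cup Z_{j-1}$ at step $j$. These finite sets are pairwise disjoint, so they have pairwise disjoint supersets $V_j\in\mathcal V$. Put $R=R_1\cup\dots\cup R_m$ and
$$B_j=\{x\mid \|\hat x-E_{R\cup V_j}\hat x\|_2\le\varepsilon/m\ \text{ and }\ E_R\hat x=p_j\}.$$
By (1), $B_j$ contains all but a $p_j$-null set of the points $x$ with $S(x)\subseteq R_j\cup V_j$. So it is not $p_j$-null, and by (F3) it is $p_j$-thick.

Now let $x_j\in B_j$ for $j\in J$, and put $f_j=E_{R\cup V_j}\hat x_j$. On each atom determined by $R$, the function $f_j$ has mean $p_j$ and depends only on the coordinates in $V_j-R$. These sets of coordinates are disjoint, so the $f_j$ are independent on each atom. Hence $\int\prod_{j\in J}f_j=\prod_{j\in J}p_j$. Since all the $f_j$ and $\hat x_j$ take values in $[0,1]$,
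$$\Bigl|\int\prod_{j\in J}\hat x_j-\int\prod_{j\in J}f_j\Bigr|\le\sum_{j\in J}\|\hat x_j-f_j\|_1\le\varepsilon.$$
The first integral is $\sigma(\bigcap_{j\in J}x_j)$, so the lemma is proved. ∎

To finish the proof of the theorem, we use ever better approximations on disjoint parts of $\omega$. Partition $\omega$ into sets $W_n$ $(n\ge1)$ of upper density 1, for example by giving each of them infinitely many of the intervals $[k!,(k+1)!)$. For each $n$, choose an ultrafilter limit $\sigma_n$ as in Lemma 2 with $\sigma_n(W_n)=1$. Let $\nu$ be the pointwise limit of the $\sigma_n$ along a non-principal ultrafilter. Like each $\sigma_n$, it is finitely additive and lies between lower and upper density.

Apply Lemma 2 to $\sigma_n$ with $\varepsilon=1/n$. Use as indices the pairs $(s,l)$ with $s\in\{0,1\}^n$ and $1\le l\le n$, and give $(s,l)$ the parameter $l/n$. Call the resulting sets $B_n(s,l)$. Define
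$$A_n(t,p)=\{w\subseteq W_n\mid \sigma_n(w\triangle x)\le1/n\text{ for some }x\in B_n(t{\restriction}n,\lceil np\rceil)\},$$
$$A(t,p)=\{y\mid y\cap W_n\in A_n(t,p)\text{ for all }n\ge1\}.$$

To check thickness, fix $n$ and put $q=\lceil np\rceil/n$. The map $(x,z)\mapsto x\cap z\cap W_n$ carries $\mu_q\times\mu_{p/q}$ to the $p$-biased measure on $2^{W_n}$. For almost all $(x,z)$, the set $x-z$ has density $q-p\le1/n$. If such a pair has $x\in B_n(t{\restriction}n,\lceil np\rceil)$, then its image is in $A_n(t,p)$, because $\sigma_n(W_n)=1$. By (F1) and (F2), $A_n(t,p)$ is thick in $2^{W_n}$ for the $p$-biased measure. By (F1) again, $A(t,p)$ is $p$-thick.

Finally, let $t_i,p_i,y_i$ be as in the theorem, and let $n$ be so large that the $t_i{\restriction}n$ are distinct. Choose $x_i\in B_n(t_i{\restriction}n,\lceil np_i\rceil)$ with $\sigma_n(x_i\triangle y_i)\le1/n$. Consecutive terms of the list
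$$\sigma_n\Bigl(\bigcap_iy_i\Bigr),\qquad\sigma_n\Bigl(\bigcap_ix_i\Bigr),\qquad\prod_i\frac{\lceil np_i\rceil}{n},\qquad\prod_ip_i$$
differ by at most $k/n$, $1/n$ and $k/n$, respectively. So $\sigma_n(\bigcap_iy_i)$ converges to $\prod_ip_i$, which is therefore $\nu(\bigcap_iy_i)$. ∎

## 3. Non-Null Sets

We begin with a restriction on intersections, using a product argument that goes back to Talagrand's work on non-measurable filters [11]. Let $X_1,X_2,\dots$ be a finite or infinite sequence of monotone sets. Suppose that each $X_n$ is $p_n$-thick and that $p=\prod_np_n>0$. The map $(x_n)\mapsto\bigcap_nx_n$ carries $\prod_n\mu_{p_n}$ to $\mu_p$, and its infinite values on $\prod_nX_n$ lie in $\bigcap_nX_n$. By (F1) and (F2), $\bigcap_nX_n$ is $p$-thick.

Applied to $X$ and $[\omega]^\omega$, this shows that a monotone set $X$ remains thick when $p$ is decreased. In view of (F3), $X$ is $p$-thick for $0<p<\theta(X)$ and $p$-null for $p>\theta(X)$. It follows that
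$$\theta\Bigl(\bigcap_nX_n\Bigr)\ge\prod_n\theta(X_n).\tag{2}$$
Indeed, if the right side is positive, take $p_n=r^{2^{-n}}\theta(X_n)$ with $0<r<1$ and let $r$ tend to 1.

The main theorem says that (2) and the monotonicity of $\theta$ are the only restrictions. Here "countable" includes finite, and $X_F$ abbreviates $\bigcap_{i\in F}X_i$.

**Theorem 2.** *Let $|I|\le\mathfrak c$, and let $\varphi$ map the non-empty countable subsets of $I$ into $[0,1]$. The following are equivalent.*

*(a) There are monotone sets $X_i$ $(i\in I)$ with $\theta(X_F)=\varphi(F)$ for all $F$.*

*(b) $\varphi(G)\ge\prod_n\varphi(F_n)$ whenever $G$ is covered by the finite or infinite sequence $F_1,F_2,\dots$.*

*(c) There are monotone sets $X_i$ $(i\in I)$ such that, for all $F$, every member of $X_F$ has lower density at most $\varphi(F)$, and $X_F$ is $\varphi(F)$-thick if $\varphi(F)>0$.*

*Proof.* That (a) implies (b) follows from (2), since $X_G\supseteq\bigcap_nX_{F_n}$. That (c) implies (a) follows from the fact that $\mu_p$-almost every set has density $p$.

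Assume (b). The domain of $\varphi$ has size at most $\mathfrak c$, so we can assign distinct points $t_F\in2^\omega$ to its members. With the notation of Theorem 1, let $A_F=A(t_F,\varphi(F))$ if $\varphi(F)>0$, and let $A_F=\emptyset$ otherwise. Members of $A_F$ have positive $\nu$-measure, so they are infinite. Define monotone sets
$$X_i=\{a\in[\omega]^\omega\mid a\le y\text{ for some $F\ni i$ and some }y\in A_F\}.$$
Since $X_G\supseteq A_G$, the set $X_G$ is $\varphi(G)$-thick when $\varphi(G)>0$.

Let $a\in X_G$. For each $i\in G$, choose an $F\ni i$ such that $a$ lies below a member of $A_F$. List the chosen sets without repetition as $F_1,F_2,\dots$; they cover $G$. For each $n$, pick $y_n\in A_{F_n}$ with $a\le y_n$. Since $\nu$ vanishes on finite sets, Theorem 1 gives
$$\nu(a)\le\nu(y_1\cap\dots\cap y_k)=\varphi(F_1)\cdots\varphi(F_k)$$
for every finite initial segment of the list. Thus $\nu(a)\le\prod_n\varphi(F_n)\le\varphi(G)$. The lower density of $a$ is at most $\nu(a)$, so (c) holds. ∎

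**Corollary.** *There are $\mathfrak c$ monotone sets of outer measure 1 such that every set belonging to $k$ of them has lower density at most $2^{-k}$. In particular, their pairwise intersections all lie in a single null set, and the null ideal of $\mathcal M$ is not prime.*

*Proof.* Take $\varphi(F)=2^{-|F|}$ for finite $F$ and $\varphi(F)=0$ for infinite $F$. ∎

By (2), none of the bounds $2^{-k}$ can be lowered. The failure of primeness can also follow any prescribed pattern.

**Corollary.** *Let $|I|\le\mathfrak c$, and let $\mathcal K$ be a family of non-empty countable subsets of $I$, closed under non-empty subsets. There are monotone sets $X_i$ such that $X_F$ has outer measure 1 for $F\in\mathcal K$ and is null for every other non-empty countable $F$.*

*Proof.* Let $\varphi$ be $1/2$ on $\mathcal K$ and $1/4$ elsewhere. For covers by one set, (b) follows from the closure of $\mathcal K$. For all other covers, the product in (b) is at most $1/4$. Now apply (c). ∎

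Primeness does survive if all the biases are used together. By (2), the monotone sets that are $p$-null for every $p>0$ form a prime $\sigma$-ideal in $\mathcal M$. The first corollary shows that its complementary filter is not countably complete.

## 4. Cardinal Characteristics

We turn to category. Let $\chi$ be the least size of a *base* for the non-meager filter, that is, a family of non-meager monotone sets such that every non-meager monotone set includes one of them. This cardinal is called $\mathbf{cof}(B_{\mathcal M}^+)$ in [1], where it is shown that $\chi\ge\mathfrak c$ and $\chi>\mathfrak b$.

We use three more results from [1, Theorems 1–3]. First, a monotone set is non-meager exactly when it is *groupwise dense* in the sense of [3]: it contains an infinite union of intervals from each partition of $\omega$ into finite intervals. Second, $\mathfrak g$ is the least number of such sets with empty intersection, and fewer always have non-meager intersection. Third, $\mathfrak b$ is the least number of meager monotone sets with non-meager union.

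For regular $\kappa$, let $\mathfrak d_\kappa$ be the cofinality of $\kappa^\kappa$ in the pointwise order. Eventual domination gives the same cardinal, and $\mathfrak d_\kappa>\kappa$; see [6].

**Theorem 3.** *$\chi\le2^{\mathfrak d}$. If $\mathfrak b=\mathfrak d$ or $\mathfrak b=\mathfrak g$, then $\chi\ge\mathfrak d_{\mathfrak b}$.*

*Proof.* By [2, Theorem 2.10], there are interval partitions $\Pi_\alpha$ $(\alpha<\mathfrak d)$ such that, for each interval partition $\Pi$, all but finitely many intervals of some $\Pi_\alpha$ include an interval of $\Pi$. Write $\Pi_\alpha[a]$ for the union of the $n$th intervals of $\Pi_\alpha$ over $n\in a$. For $u:\mathfrak d\to[\omega]^\omega$, let $G(u)$ be the monotone set generated by the sets $\Pi_\alpha[u(\alpha)]$. Each $G(u)$ is groupwise dense, and each groupwise dense set includes some $G(u)$. So $\chi\le\mathfrak c^{\mathfrak d}=2^{\mathfrak d}$.

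For the second assertion, put $\kappa=\mathfrak b$. Taking initial unions in a witness for the third result above, we get an increasing sequence of meager monotone sets $M_\alpha$ $(\alpha<\kappa)$ with non-meager union.

There is also a decreasing sequence of groupwise dense sets $H_\alpha$ $(\alpha<\kappa)$ with empty intersection. If $\kappa=\mathfrak g$, take initial intersections in a witness for $\mathfrak g$. If $\kappa=\mathfrak d$, fix a non-principal ultrafilter $\mathcal U$ and a dominating sequence $h_\alpha\in\omega^\omega$ $(\alpha<\kappa)$ that increases modulo finite sets. Let $H_\alpha$ consist of the infinite sets whose first element after $n$ exceeds $h_\alpha(n)$ for $\mathcal U$-almost all $n$. These sets decrease and have empty intersection, and Blass and Mildenberger show that they are groupwise dense [4, proof of Theorem 3].

For non-decreasing $f:\kappa\to\kappa$, put
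$$Y_f=\bigcup_{\alpha<\kappa}\bigl(M_\alpha\cap H_{f(\alpha)}\bigr).$$
We check that $Y_f$ is groupwise dense. Given an interval partition, some infinite union $v$ of its intervals lies in some $M_\alpha$. Coarsen the partition so that every new interval includes one of the intervals making up $v$. Some infinite union $w$ of new intervals lies in $H_{f(\alpha)}$. Then $v\cap w$ is an infinite union of old intervals and belongs to $Y_f$.

For each groupwise dense $X$ and each $\alpha<\kappa$, choose $x_\alpha\in X-M_\alpha$, and then choose $g_X(\alpha)<\kappa$ with $x_\alpha\notin H_{g_X(\alpha)}$. Suppose $X\subseteq Y_f$. Then $x_\alpha\in M_\beta\cap H_{f(\beta)}$ for some $\beta$, and necessarily $\beta>\alpha$. Hence $f(\alpha)\le f(\beta)<g_X(\alpha)$.

Thus, as $X$ ranges over a base, the functions $g_X$ dominate all non-decreasing members of $\kappa^\kappa$. Since $\kappa$ is regular, they dominate all members. ∎

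The next proof uses a dominating function to reduce an unknown countable set to countably many candidates. This device is familiar from work on generalized cardinal characteristics at successor cardinals; see [5] and its references.

**Theorem 4.** *If $\mathfrak d=\aleph_1$ and $\mathfrak c<\aleph_\omega$, then $\chi=\max(\mathfrak c,\mathfrak d_{\omega_1})$. In particular, CH implies $\chi=\mathfrak d_{\omega_1}$.*

*Proof.* The lower bound follows from Theorem 3 and $\chi\ge\mathfrak c$. For the upper bound we need a standard closure fact.

**Lemma 3.** *If $|E|=\aleph_n$ with $1\le n<\omega$, there is a family $\mathcal A(E)\subseteq[E]^{\aleph_1}$ of size at most $\aleph_n$ with the following property. Given at most $\aleph_1$ points of $E$ and at most $\aleph_1$ functions $E\to E$, some member of $\mathcal A(E)$ contains the points and is closed under the functions.*

*Proof.* For $n=1$, use $\{E\}$. For $n>1$, assume $E=\omega_n$, and take the union of the inductively given families $\mathcal A(\beta)$ for $\omega_{n-1}\le\beta<\omega_n$. This works because some such $\beta$ contains the given points and is closed under the given functions. ∎

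Let $Q$ be the set of countable subsets of $[\omega]^\omega$, so that $|Q|=\mathfrak c$. Fix an enumeration in type $\omega_1$ of each member of $\mathcal A([\omega]^\omega)$ and of $\mathcal A(Q)$. Fix also a cofinal $\mathcal D\subseteq\omega_1^{\omega_1}$ of size $\mathfrak d_{\omega_1}$. We keep the notation $\Pi_\alpha$ and $G(u)$ from the preceding proof.

Consider a triple consisting of
$$A=\{a_\xi\mid\xi<\omega_1\}\in\mathcal A([\omega]^\omega),\qquad B=\{D_\xi\mid\xi<\omega_1\}\in\mathcal A(Q),\qquad g\in\mathcal D.$$
Write $P_\delta=\{a_\xi\mid\xi<\delta\}$. Call a subset of $P_\delta$ *dense* if it contains a subset of each member of $P_\delta$.

We associate with the triple a function $u:\omega_1\to[\omega]^\omega$. Given $\alpha$, let $\delta$ be the least ordinal above $\alpha$ that is closed under $g$; it is countable. Choose a $\subseteq$-decreasing $\omega$-sequence in $P_\delta$, with repetitions allowed, that meets each $D_\xi$ with $\xi\le g(\delta)$ that is a dense subset of $P_\delta$. There are only countably many sets to meet. Let $u(\alpha)$ be an infinite set almost included in every term of the sequence.

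There are at most $\max(\mathfrak c,\mathfrak d_{\omega_1})$ triples, so it suffices to show that the resulting sets $G(u)$ form a base. Let $X$ be groupwise dense. For each $\alpha$ and each infinite $a$, coarsening $\Pi_\alpha$ as in the preceding proof gives an infinite $e_\alpha(a)\subseteq a$ with $\Pi_\alpha[e_\alpha(a)]\in X$. Choose $A$ closed under all the functions $e_\alpha$. Then choose $B$ containing all the sets
$$D(\alpha,\delta)=\{a\in P_\delta\mid\Pi_\alpha[a]\in X\},\qquad\alpha<\delta<\omega_1.$$
Finally, choose $g\in\mathcal D$ so that each $g(\xi)$ bounds the following countably many ordinals: the indices in $A$ of the $e_\alpha(a_\eta)$ with $\alpha,\eta\le\xi$, and the indices in $B$ of the $D(\alpha,\xi)$ with $\alpha<\xi$.

Let $u$ come from this triple, fix $\alpha$, and let $\delta$ be the ordinal used in defining $u(\alpha)$. Since $\delta$ is closed under $g$, the set $P_\delta$ is closed under $e_\alpha$. So $D(\alpha,\delta)$ is dense in $P_\delta$, and its index is at most $g(\delta)$. Hence $u(\alpha)\le a$ for some $a\in D(\alpha,\delta)$, and therefore $\Pi_\alpha[u(\alpha)]\in X$. This proves $G(u)\subseteq X$. ∎

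**Corollary.** *Each of the following is consistent relative to ZFC:*
$$\chi=\mathfrak c,\qquad\mathfrak c^+=\chi<2^{\mathfrak c},\qquad\mathfrak c^+<\chi<2^{\mathfrak c},\qquad\mathfrak c^+<\chi=2^{\mathfrak c}.$$

*Proof.* Start with GCH. Adding $\aleph_2$ random reals gives $\mathfrak d=\aleph_1$ and $2^{\aleph_1}=\mathfrak c$, so $\chi=\mathfrak c$. On the other hand, for any regular $\aleph_2\le\lambda\le\lambda'$, there is a cardinal-preserving extension satisfying CH, $\mathfrak d_{\omega_1}=\lambda$ and $2^{\aleph_1}=\lambda'$ [6]. Theorem 4 then gives the other three cases. ∎

## 5. Variants

The two sets that Blass constructs under CH have a further property: their common members have *upper* density at most $1/4$. One might therefore hope to replace lower by upper density in Theorem 2, or $\nu$ by ordinary density in Theorem 1. The next result shows that neither can be done in ZFC. Its proof follows the known approach to rectangles in the Cohen model, associated with Friedman, Fremlin and Shelah; see [9, Problem 6.6] and [10].

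**Theorem 5.** *After $\aleph_2$ Cohen reals are added to a model of CH, any two non-null monotone sets have a common member of upper density at least $1/2$.*

*Proof.* Suppose $X$ and $Y$ form a counterexample. Then $X\times Y$ is covered by the closed sets
$$R_m=\{(x,y)\mid d_n(x\cap y)\le\tfrac12-\tfrac1m\text{ for all }n\ge m\},\qquad m\geq 1.$$

For a countable $D\subseteq2^\omega$ whose closure $\overline D$ has positive measure, put $K(D,m)=\{y\mid D\times\{y\}\subseteq R_m\}$. This closed set is null. Otherwise, by (F3), the closures of $\overline D$ and $K(D,m)$ under finite changes would both have measure 1. Some $x\in\overline D$ and $y\in K(D,m)$ would then be almost equal and of density $1/2$, although $(x,y)\in R_m$.

By closing off in $\omega_1$ steps, we find an intermediate model $N$, generated by a proper initial segment of the Cohen reals, such that no null Borel set coded in $N$ covers $X\cap N$.

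Let $y\in Y$. It lies in an extension of $N$ by one Cohen real $c$; let $\dot y$ name it. In $N$, define
$$X_{s,m}=\{x\mid s\Vdash(\check x,\dot y)\in R_m\}$$
for each Cohen condition $s$ and each $m$. Choose $x\in X\cap N$ outside all those $X_{s,m}$ that are null in $N$. Since $(x,y)$ lies in some $R_m$, we have $x\in X_{s,m}$ for some $m$ and some $s\subset c$. This $X_{s,m}$ is not null in $N$. Let $D\in N$ be a countable, topologically dense subset of it. Then $\overline D$ has positive measure, by absoluteness, and $y\in K(D,m)$.

Thus $Y$ is covered by the closed null sets coded in $N$. For rational $\varepsilon>0$, consider the countable poset of clopen sets of measure less than $\varepsilon$, with larger sets as stronger conditions. The final model contains an $N$-generic filter on this poset. Its union has measure at most $\varepsilon$ and, by genericity, covers every closed null set coded in $N$. So $Y$ is null, a contradiction. ∎

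The bound $|I|\le\mathfrak c$ in Theorem 2 cannot be raised in ZFC either. Add $\aleph_2$ random reals to a model of GCH. By the usual reflection argument, each non-null set has a subset that belongs to an intermediate model of CH and is non-null there. This subset has size $\aleph_1$, and it stays non-null because random forcing preserves outer measure. There are only $\mathfrak c^{\aleph_1}=\mathfrak c$ such subsets. So, in this model, among any $\mathfrak c^+$ non-null sets there are two with non-null intersection.
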